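\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\BK}{\mathcal{B}(\mathcal{K})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pg}{P_{\mathrm{g}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Information flow versus divisibility beyond qubit evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many states have to be discriminated for the absence of
information backflow to be equivalent to completely positive divisibility
(CP-divisibility) of an arbitrary, possibly non-invertible, dynamical map. Two
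states are known to suffice for a qubit, while the known criterion for a
$d$-level system uses $d^2$ states. We prove that three equiprobable states,
shared with an ancilla of dimension $3d^2$, suffice for every $d$. We also prove
that two states do not suffice for any $d\ge3$: there is a smooth evolution which
contracts the trace norm monotonically with an ancilla of any size and is not even
P-divisible. This answers in the negative the open question whether the qubit
equivalence extends to higher dimensions. Further examples show that the third
state and the ancilla may be needed simultaneously, and that the classical
equivalence fails from dimension four on.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system in contact with an environment loses information about its
initial state. Whether this loss is permanent or partly undone at later times is
a basic question of the theory of open systems \cite{NM1,NM2}. For a system with
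Hilbert space $\cH$ of finite dimension $d$, the evolution is described by a
dynamical map: a continuous family of completely positive trace-preserving (CPTP)
maps $\Lambda_t:\BH\to\BH$, $t\ge0$, with $\Lambda_0=\id$.

Two definitions of memoryless evolution are in wide use. The first one \cite{RHP}
asks for propagators $V_{t,s}:\BH\to\BH$ such that
\begin{equation}\label{div}
 \Lambda_t=V_{t,s}\circ\Lambda_s ,\qquad t\ge s .
\end{equation}
The dynamical map is \emph{P-divisible} if all $V_{t,s}$ can be chosen positive
and trace-preserving (PTP), and \emph{CP-divisible} if they can be chosen CPTP.

The second one \cite{BLP} asks that states never become easier to tell apart. If
$\rho_i$ is prepared with probability $p_i$, the best probability of identifying
$i$ is
\begin{equation}\label{Pg}
 \Pg(\{p_i,\rho_i\})=\max_{\{Q_i\}}\sum_i p_i\Tr(Q_i\rho_i),
\end{equation}
where $\{Q_i\}$ runs over all measurements (POVMs). For two states this equals
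$\frac12(1+\|p_1\rho_1-p_2\rho_2\|_1)$, with $\|\cdot\|_1$ the trace norm
\cite{Helstrom}. An increase of $\Pg$ in time is called information backflow. The
dual of a PTP map sends POVMs to POVMs. Hence P-divisibility excludes backflow,
and CP-divisibility excludes it even when the states are shared with an ancilla.

The converse is the difficult direction. Pairs of states shared with an ancilla
detect every violation of CP-divisibility if the map is invertible
\cite{CKR,BJA}, if it is image non-increasing \cite{CRS}, or if $d=2$ \cite{CC}.
Whether they do so in general was left open by Chakraborty and Chru\'sci\'nski
\cite{CC}, and again by Rivas \cite{Rivas}; see \cite{SC} for a recent account. A
criterion valid for all maps is due to Buscemi and Datta \cite{BD}, but the size
of its ensembles grows with $d$.

In this paper we close the gap between these results. We show that three states
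are enough in every dimension, and that two states are not enough in any
dimension $d\ge3$.

Section \ref{Background} states the earlier results. Section \ref{Main} contains
our two theorems and the proof of the three-state criterion. The counterexamples
are constructed in Section \ref{Examples}, and Section \ref{Conclusion} concludes
with the classical case.

\section{Pairs vs.\ arbitrary ensembles}
\label{Background}

Every Hermitian operator is a multiple of some $p_1\varrho_1-p_2\varrho_2$. Thus
the absence of backflow for pairs of states, with an $n$-dimensional ancilla,
means that
\begin{equation}\label{pair}
 \|[\id_n\otimes\Lambda_t](X)\|_1\le\|[\id_n\otimes\Lambda_s](X)\|_1
\end{equation}
for all $t\ge s$ and all Hermitian $X$ on $\mathbb{C}^n\otimes\cH$. A dynamical
map is called image non-increasing if
${\rm Im}(\Lambda_t)\subseteq{\rm Im}(\Lambda_s)$ for $t\ge s$. All invertible
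maps have this property.

\begin{thm}[\cite{CKR,CRS}]
An image non-increasing dynamical map is CP-divisible if and only if it satisfies
(\ref{pair}) with $n=d$.
\end{thm}

For a general map the same condition gives completely positive propagators, but
their trace preservation is guaranteed only on ${\rm Im}(\Lambda_s)$ \cite{CRS}.
For qubits this defect can be removed.

\begin{thm}[\cite{CC}]\label{TH-qubit}
If $d=2$, a dynamical map is CP-divisible if and only if it satisfies
(\ref{pair}) with $n=2$.
\end{thm}

The proof rests on the Alberti--Uhlmann theorem \cite{AU}, which fails for $d>2$
\cite{HJRW,Matsumoto}. Starting from Matsumoto's counterexample
\cite{Matsumoto}, Rivas obtained a negative result in the absence of an ancilla.

\begin{thm}[\cite{Rivas}]\label{TH-Rivas}
There is a qutrit dynamical map which satisfies (\ref{pair}) with $n=1$ and is
not P-divisible.
\end{thm}

Finally, quantum versions \cite{Shmaya,Chefles,Buscemi,Jencova} of Blackwell's
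theorem \cite{Blackwell} give a universal criterion in terms of larger ensembles.

\begin{thm}[\cite{BD}]\label{TH-BD}
A dynamical map is CP-divisible if and only if
$\Pg(\{p_i,[\id_d\otimes\Lambda_t](\varrho_i)\})$ is non-increasing in $t$ for
every finite ensemble $\{p_i,\varrho_i\}$ on $\mathbb{C}^d\otimes\cH$.
\end{thm}

The proof in \cite{BD} simulates the measurement of the teleportation protocol.
That measurement has $d^2$ outcomes, so the argument uses ensembles of $d^2$
states.

\section{Qudit dynamical maps}
\label{Main}

Our main results are the following two theorems.

\begin{thm}\label{TH-three}
Let $n=3d^2$. A dynamical map $\Lambda_t$ is CP-divisible if and only if
\begin{equation}\label{triple}
 t\mapsto\Pg\big(\{\tfrac13,[\id_n\otimes\Lambda_t](\varrho_i)\}_{i=0,1,2}\big)
\end{equation}
is non-increasing for all density operators $\varrho_0,\varrho_1,\varrho_2$ on
$\mathbb{C}^n\otimes\cH$.
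\end{thm}

\begin{thm}\label{TH-two}
For every $d\ge3$ there is a dynamical map, infinitely differentiable in $t$,
which satisfies (\ref{pair}) for every $n$ and is not P-divisible. In particular,
it is not CP-divisible.
\end{thm}

Theorem \ref{TH-three} replaces the $d^2$ states of Theorem \ref{TH-BD} by three,
at the cost of a larger ancilla. Theorem \ref{TH-two} strengthens Theorem
\ref{TH-Rivas} from $n=1$ to all $n$. Combined with Theorem \ref{TH-qubit} they
give

\begin{cor}\label{COR-number}
Let $k(d)$ be the least $k$ such that the absence of backflow for all
ancilla-assisted ensembles of $k$ states is equivalent to CP-divisibility in
dimension $d$. Then $k(2)=2$, and $k(d)=3$ for all $d\ge3$.
\end{cor}

Theorem \ref{TH-two} is proved in Section \ref{Examples}. Here we prove Theorem
\ref{TH-three}. We have already noted that CP-divisibility excludes backflow, so
assume that (\ref{triple}) is non-increasing for all triples. Fix $t\ge s$ and put
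\[
 \Phi=\Lambda_s,\qquad \Psi=\Lambda_t .
\]
All outputs of $\Phi$ are supported on the support $\cK\subseteq\cH$ of
$\Phi(\openone)$. We regard $\Phi$ as a channel into $\BK$, which does not change
any guessing probability. In this section we omit the identity map on the
ancilla, so that $\Phi$, $\Psi$ and their unital duals $\Phi^\dagger$,
$\Psi^\dagger$ act on block matrices entry by entry. Since $\Phi(\openone)$ is
positive definite on $\cK$, taking the trace shows that
\begin{equation}\label{faithful}
 Q\ge0,\ \ \Phi^\dagger(Q)=0\quad\Longrightarrow\quad Q=0 .
\end{equation}

The first ingredient is the usual separation argument
\cite{Blackwell,Buscemi,BD}, adjusted so that equal prior probabilities suffice.

\begin{prop}\label{PRO-sim}
Let $P_0,P_1,P_2\ge0$ be operators on $\mathbb{C}^n\otimes\cH$ such that
$\sum_iP_i=G\otimes\openone$ with $G$ positive definite. Suppose that each $P_i$
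vanishes on $\ket{a_i}\otimes\cH$ for some non-zero $\ket{a_i}\in\mathbb{C}^n$.
Then there are $Q_0,Q_1,Q_2\ge0$ on $\mathbb{C}^n\otimes\cK$ with
\[
 \sum_iQ_i=G\otimes\openone,\qquad \Phi^\dagger(Q_i)=\Psi^\dagger(P_i).
\]
\end{prop}

\begin{proof}
Conjugation by $G^{-1/2}$ acts only on the ancilla and commutes with
$\Phi^\dagger$ and $\Psi^\dagger$. We may therefore assume $G=\openone$, after
replacing $\ket{a_i}$ by $G^{1/2}\ket{a_i}$.

The triples $(\Phi^\dagger(Q_i))_i$, with $\{Q_i\}$ a POVM, form a compact convex
set. If $(\Psi^\dagger(P_i))_i$ lies outside it, there are Hermitian $H_i$ such
that
\begin{equation}\label{sep}
 \sum_i\Tr[P_i\Psi(H_i)]>\max_{\{Q_i\}}\sum_i\Tr[Q_i\Phi(H_i)] .
\end{equation}
Subtract $c_i\ket{a_i}\!\bra{a_i}\otimes\openone$ from $H_i$, choosing $c_i\ge0$
so that the three traces become equal. The left side of (\ref{sep}) is unchanged
and the right side does not increase. Next add $c\openone$ to each $H_i$, with
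$c$ large enough to make all three positive definite. Both sides increase by
$cnd$. Dividing by the common trace, we obtain three density operators for which
(\ref{triple}) is larger at time $t$ than at time $s$, a contradiction.
\end{proof}

The second ingredient is the main step. Put $m=d^2$. Call an $m\times m$ block
matrix $Z=[Z_{gh}]$ a \emph{correlation matrix} if $Z\ge0$ and $Z_{gg}=\openone$
for all $g$. We show that such a matrix can be stored in a measurement with only
three outcomes.

\begin{prop}\label{PRO-corr}
For every correlation matrix $Z$ on $\mathbb{C}^m\otimes\cH$ there is a
correlation matrix $Z'$ on $\mathbb{C}^m\otimes\cK$ such that
$\Phi^\dagger(Z')=\Psi^\dagger(Z)$.
\end{prop}

\begin{proof}
Correlation matrices form a compact set, and $Z$ is the limit of
$(1-\delta)Z+\delta\openone$ as $\delta\to0^+$. Hence we may assume that
$Z\ge\delta\openone$ for some $\delta>0$.

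Let $\zeta=e^{2\pi\mathrm{i}/m}$, and let $C={\rm diag}(\zeta,\zeta^2,\dots,\zeta^m)$
act on the factor $\mathbb{C}^m$. Define a Hermitian block matrix $A$ by
$A_{gg}=0$ and $A_{gh}=Z_{gh}/(\zeta^{h-g}-1)$ for $g\ne h$. Then
\begin{equation}\label{Stein}
 Z=\openone+C^\dagger AC-A .
\end{equation}
Split the ancilla $\mathbb{C}^n=\mathbb{C}^3\otimes\mathbb{C}^m$ into three copies
of $\mathbb{C}^m$, called sectors and labelled by $i\in\mathbb{Z}_3$. Let $P_i$
vanish on sector $i+2$, and on the sectors $(i,i+1)$ let
\begin{equation}\label{Pi}
 P_i=\begin{pmatrix} M+A & -MC\\ -MC^\dagger & M+1-A\end{pmatrix},
\end{equation}
where $M>0$ is a number. By (\ref{Stein}), the expectation of this matrix in the
vector $(Cx+y,\,x)$ equals
\[
 \bra{x}Z\ket{x}+2\,{\rm Re}\bra{y}AC\ket{x}+\bra{y}(M+A)\ket{y}.
\]
Thus $P_i\ge0$ once $M\ge\|A\|_\infty+\|A\|_\infty^2/\delta$. In the sum of the
$P_i$ the matrix $A$ cancels. Explicitly, $\sum_iP_i=G\otimes\openone$ with
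\[
 G=\openone+M(\openone-N)^\dagger(\openone-N),\quad
 N=\sum_i\ket{i}\!\bra{i+1}\otimes C .
\]
So Proposition \ref{PRO-sim} applies and yields operators $Q_i$.

These operators must again have the shape (\ref{Pi}). By (\ref{faithful}), the
diagonal block of $Q_i$ in sector $i+2$ is zero. By positivity, so are the
corresponding row and column. Consequently $Q_i$ is the only one of the three
operators that contributes to the block $(i,i+1)$ of $G\otimes\openone$, which is
$-MC$. The diagonal blocks of $G\otimes\openone$ equal $2M+1$. Therefore, on the
sectors $(i,i+1)$,
\[
 Q_i=\begin{pmatrix} M+A_i & -MC\\ -MC^\dagger & M+1-A_{i+1}\end{pmatrix}
\]
for some Hermitian $A_i$, and $\Phi^\dagger(A_i)=\Psi^\dagger(A)$. Evaluating
$Q_i\ge0$ on the vectors $(Cx,x)$ gives
\[
 \openone+C^\dagger A_iC-A_{i+1}\ge0 .
\]
Averaging over $i$, with $A'=\frac13\sum_iA_i$, we get
\[
 Z':=\openone+C^\dagger A'C-A'\ge0 .
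\]
Since $C$ is diagonal and unitary, $Z'_{gg}=\openone$. Finally,
$\Phi^\dagger(A')=\Psi^\dagger(A)$ and (\ref{Stein}) give
$\Phi^\dagger(Z')=\Psi^\dagger(Z)$.
\end{proof}

We can now finish the proof of Theorem \ref{TH-three}. This last step is a variant
of the teleportation argument of \cite{Buscemi,BD}. Let $W_1,\dots,W_m$ be
unitaries on $\cH$ with $\Tr(W_g^\dagger W_h)=d\,\delta_{gh}$, for instance the
Weyl operators. Then $Z_{gh}=W_g^\dagger W_h$ is a correlation matrix. Expanding
$W_gX$ in the basis $\{W_h\}$ gives, for all $X\in\BH$,
\begin{equation}\label{expand}
 X=\frac1{d^3}\sum_{g,h}\Tr(W_gXW_h^\dagger)\,Z_{gh}.
\end{equation}
Take $Z'$ from Proposition \ref{PRO-corr} and define $\Gamma:\BH\to\BK$ by
\begin{equation}
 \Gamma(X)=\frac1{d^3}\sum_{g,h}\Tr(W_gXW_h^\dagger)\,Z'_{gh}.
\end{equation}
Up to the factor $d^{-3}$, this is a composition of three completely positive
maps: $X\mapsto[W_gXW_h^\dagger]$, the partial trace over $\cH$, and
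$\ket{g}\!\bra{h}\mapsto Z'_{gh}$, whose Choi matrix is $Z'\ge0$ \cite{Choi}.
Moreover, $\Gamma(\openone)=d^{-2}\sum_gZ'_{gg}=\openone$, and (\ref{expand})
shows that $\Phi^\dagger\circ\Gamma=\Psi^\dagger$. Let $E$ be the orthogonal
projector onto $\cK$ and let $\omega$ be any state. Then
\[
 V_{t,s}(\rho)=\Gamma^\dagger(E\rho E)+\Tr[(\openone-E)\rho]\,\omega
\]
is CPTP on $\BH$ and satisfies (\ref{div}). \hfill$\Box$

\medskip

The proof involves only the two channels $\Phi$ and $\Psi$. It therefore applies
also to discrete time, and it decides whether any given channel is a
post-processing of another. Note where the third outcome enters: in a triangle
each pair of sectors belongs to a single $P_i$, and this fixes the off-diagonal
blocks of $Q_i$.

\section{Examples}
\label{Examples}

We now construct three evolutions with no backflow for pairs of states:
\begin{enumerate}
 \item a qutrit evolution which is not P-divisible,
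 \item a qutrit evolution which is P-divisible but not CP-divisible,
 \item a classical four-state evolution which is not P-divisible.
\end{enumerate}
As in \cite{Rivas}, we first use Markovian stages to shrink the image and move it
to a suitable position. Given a CPTP projector $\Pi$ and a state $\omega$, set
\begin{equation}\label{prep}
 \Lambda_t(\rho)=
 \begin{cases}
 (1-t)\rho+t\,\Pi(\rho), & 0\le t\le1,\\[2pt]
 \frac{3-t}{2}\,\Pi(\rho)+\frac{t-1}{2}\,\omega\Tr\rho, & 1\le t\le2 .
 \end{cases}
\end{equation}
For any CPTP projector $\Theta$, the channels $\Theta_x=x\,\id+(1-x)\Theta$,
$0\le x\le1$, obey $\Theta_x\circ\Theta_y=\Theta_{xy}$. Applying this to $\Pi$ and
to $\rho\mapsto\omega\Tr\rho$ shows that (\ref{prep}) is CP-divisible.

Each example continues (\ref{prep}) to $t=2+\tau$ with $0\le\tau\le\frac18$, and
is constant afterwards. The result is continuous and piecewise smooth. It becomes
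infinitely differentiable after a smooth increasing change of time whose
derivatives all vanish at the three junctions. Such a change affects neither
divisibility nor (\ref{pair}).

For Hermitian $Y$, let $U={\rm sgn}\,Y$ be the Hermitian unitary obtained with
the convention ${\rm sgn}\,0=1$. If $Y(\tau)$ is smooth, then $\|Y(\tau)\|_1$ is
Lipschitz and
\begin{equation}\label{deriv}
 \frac{d}{d\tau}\|Y\|_1=\Tr(U\dot Y)\quad\text{for almost all }\tau .
\end{equation}
Indeed, $\|Y(\tau')\|_1-\Tr[U(\tau)Y(\tau')]$ is non-negative and vanishes at
$\tau'=\tau$, so its derivative at that point is zero whenever it exists. To prove
monotonicity of the norm it is thus enough to check the sign of $\Tr(U\dot Y)$.
Below, $e_{ab}=\ket{a}\!\bra{b}$.

\begin{ex}\label{EX1}
Let $d=3$, with levels labelled by $\mathbb{Z}_3$. In (\ref{prep}) take
\[
 \Pi(\rho)=\sum_j\rho_{jj}e_{jj},\qquad \omega=\frac13\sum_{a,b}e_{ab}.
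\]
Let $\mathcal{D}_{ab}(\rho)=e_{ab}\rho\,e_{ba}-\frac12\{e_{bb},\rho\}$ and
\begin{equation}\label{L}
 \mathcal{L}=\sum_{j\in\mathbb{Z}_3}
 \big(\mathcal{D}_{jj}+\mathcal{D}_{j+1,j}-\epsilon\,\mathcal{D}_{j-1,j}\big),
 \quad \epsilon=\frac1{300}.
\end{equation}
This generator describes dephasing, forward jumps around a cycle, and backward
jumps at a small negative rate. We put
\begin{equation}
 \Lambda_{2+\tau}=e^{\tau\mathcal{L}}\circ\Lambda_2 .
\end{equation}
The map $e^{\tau\mathcal{L}}$ preserves Hermiticity and the trace, and multiplies
off-diagonal entries by $e^{-(2-\epsilon)\tau}$. Hence, for
$Y=[\id_n\otimes\Lambda_{2+\tau}](X)$, the $n\times n$ blocks
$Y_{ab}=\bra{a}Y\ket{b}$ satisfy
\begin{equation}\label{constraint}
 Y_{ab}=\mu\,(Y_{00}+Y_{11}+Y_{22}),\qquad a\ne b,
\end{equation}
with $\mu=\frac16e^{-(2-\epsilon)\tau}\ge\frac16e^{-1/4}\ge\frac18$. This relation
between coherences and populations hides the negative rate from the trace norm,
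whatever the size of the ancilla.

\begin{prop}\label{PRO-key}
Let $n\ge1$, and let $Y$ be a Hermitian operator on
$\mathbb{C}^n\otimes\mathbb{C}^3$ which satisfies (\ref{constraint}) with
$\mu\ge\frac18$. Then $U={\rm sgn}\,Y$ obeys
\[
 \Tr\big(U\,[\id_n\otimes\mathcal{L}](Y)\big)\le0 .
\]
\end{prop}

The proof is given in Appendix \ref{APP-key}. By (\ref{deriv}), condition
(\ref{pair}) holds for every $n$. This also shows that $\Lambda_t$ is a legitimate
dynamical map. Indeed, for $X\ge0$ the Hermitian operator
$Y=[\id_n\otimes\Lambda_t](X)$ has $\|Y\|_1\le\|X\|_1=\Tr Y$, so $Y\ge0$.

Now consider the three equiprobable states $\rho_j=\frac12(\openone-e_{jj})$. One
has
\[
 \Lambda_2(\rho_j)=\Omega-\tfrac14e_{jj},\qquad
 \Omega=\tfrac14\openone+\tfrac12\omega .
\]
At $t=2$ their guessing probability is therefore at most
$\frac13\Tr\Omega=\frac5{12}$. At $t=2+\tau$ the measurement $Q_j=e_{j-1,j-1}$
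succeeds with probability
\begin{multline}
 \frac5{12}-\frac1{12}\sum_j\bra{j-1}e^{\tau\mathcal{L}}(e_{jj})\ket{j-1}\\
 =\frac5{12}+\frac{\epsilon\tau}{4}+O(\tau^2).
\end{multline}
So the guessing probability increases, and $\Lambda_t$ is not P-divisible. This
proves Theorem \ref{TH-two} for $d=3$.

For $d>3$, let $E$ project onto the first three levels and let
$\mathcal{C}(\rho)=E\rho E+\Tr[(\openone-E)\rho]\,e_{00}$. Use the CPTP projector
$\Pi\circ\mathcal{C}$ in (\ref{prep}), and for $t\ge1$ take the qutrit map above
composed with $\mathcal{C}$. Both (\ref{pair}) and the backflow for the states
$\rho_j$ persist. The proof of Theorem \ref{TH-two} is complete. \hfill$\Box$
\end{ex}

Because (\ref{pair}) holds for all $n$, several other witnesses of
non-Markovianity miss this evolution as well.

\begin{cor}\label{COR-witness}
For the maps of Example \ref{EX1}, all tensor powers $\Lambda_t^{\otimes k}$
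satisfy (\ref{pair}) for every $n$. Under $\id_n\otimes\Lambda_t^{\otimes k}$ the
relative entropy of any two states is non-increasing. So are the mutual
information and the negativity between any subsystem of the ancilla and the rest.
\end{cor}

\begin{proof}
For the first claim, replace $\Lambda_s$ by $\Lambda_t$ in one factor at a time,
treating the other factors as part of the ancilla. It follows that
$E_\gamma(\varrho\|\varrho')=\frac12(\|\varrho-\gamma\varrho'\|_1+1-\gamma)$ is
non-increasing for each $\gamma\ge1$. Frenkel's formula \cite{Frenkel}, in the
form given in \cite{HT}, reads
\[
 D(\varrho\|\varrho')=\int_1^\infty\!\Big(\frac{E_\gamma(\varrho\|\varrho')}{\gamma}
 +\frac{E_\gamma(\varrho'\|\varrho)}{\gamma^2}\Big)d\gamma .
\]
This gives the claim for the relative entropy, of which the mutual information is
a special case. The negativity is an increasing function of the trace norm of a
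partial transpose, and transposition on the ancilla commutes with the evolution.
\end{proof}

Thus the tensor-square criterion \cite{BCF} and the negativity witness
\cite{KRS}, which detect every invertible map that is not CP-divisible, are not
universal for $d\ge3$.

In Example \ref{EX1} three states reveal the memory without any ancilla. In the
next example neither more states alone nor an ancilla alone is of any help.

\begin{ex}\label{EX2}
Again let $d=3$. Regard the levels $0,1$ as a qubit, with projector
$E=e_{00}+e_{11}$ and Pauli matrices $\sigma_k$. In (\ref{prep}) take
$\Pi(\rho)=E\rho E+\rho_{22}e_{00}$ and $\omega=e_{22}$. Continue with
\begin{equation}\label{ex2}
 \Lambda_{2+\tau}(\rho)=q(\tau)\,e^{\tau\mathcal{G}}\big(\Pi(\rho)\big)
 +[1-q(\tau)]\,e_{22}\Tr\rho ,
\end{equation}
where $q(\tau)=\frac12e^{5\tau}<1$ and $\mathcal{G}$ is the qubit generator
\[
 \mathcal{G}(\rho)=\sum_{k=1}^3\gamma_k(\sigma_k\rho\,\sigma_k-\rho),\quad
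 (\gamma_1,\gamma_2,\gamma_3)=(4,4,1).
\]
The maps (\ref{ex2}) are mixtures of channels, hence CPTP. The idea of refilling a
qubit from a spectator level is taken from \cite{Matsumoto,Rivas}.

In Appendix \ref{APP-ex2} we show that this evolution satisfies (\ref{pair}) for
every $n$, and that it is P-divisible but not CP-divisible. Hence there is no
backflow for pairs with any ancilla, and none for ensembles of any size without an
ancilla. By Theorem \ref{TH-three}, some triple shared with an ancilla does show
backflow.
\end{ex}

\begin{ex}\label{EX3}
Consider a classical system with states $j\in\mathbb{Z}_3$ and a fourth state $*$,
and denote the basis vectors of $\mathbb{R}^4$ by $\mathbf{e}_a$. Define stochastic
matrices $T_t$, $0\le t\le2$, by (\ref{prep}), where $\Pi$ fixes each
$\mathbf{e}_j$ and sends $\mathbf{e}_*$ to $\mathbf{e}_0$, and
$\omega=\mathbf{e}_*$. Continue with $T_{2+\tau}=e^{\tau L}T_2$, where
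\[
 (Ly)_a=\sum_{b\ne a}(w_{ab}y_b-w_{ba}y_a)
\]
and the only non-zero rates are
\begin{equation}
 w_{j+1,j}=1,\qquad w_{j-1,j}=-\tfrac12,\qquad w_{j,*}=1 .
\end{equation}
In Appendix \ref{APP-ex3} we show that all $T_t$ are stochastic and that
$\|T_tx\|_1$ is non-increasing for every $x\in\mathbb{R}^4$. Nevertheless, for
small $\tau>0$ there is no stochastic $S$ with $T_{2+\tau}=ST_2$.
\end{ex}

\section{Conclusion}
\label{Conclusion}

We have found the least number of states for which the information-flow and
divisibility approaches to Markovianity agree on all dynamical maps of a given
dimension. The two-state equivalence of \cite{CC} is special to qubits. For
$d\ge3$ the trace norm can miss even a violation of P-divisibility, regardless of
the ancilla and of the number of copies (Theorem \ref{TH-two} and Corollary
\ref{COR-witness}). One additional state restores the equivalence in every
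dimension (Theorem \ref{TH-three}).

Ref.~\cite{CC} also posed the classical problem for $d>3$, after observing that
the equivalence holds for $d\le3$. Example \ref{EX3} extends to every $d\ge4$ if
$\Pi$ sends the additional basis vectors to $\mathbf{e}_0$. Hence that bound is
sharp.

\begin{cor}
For every $d\ge4$ there is a smooth family of $d\times d$ stochastic matrices
$T_t$, with $T_0=\openone$, such that $\|T_tx\|_1$ is non-increasing for all
$x\in\mathbb{R}^d$, but $T_t$ is not P-divisible: for some $t>s$ no stochastic
matrix $S$ satisfies $T_t=ST_s$.
\end{cor}

We do not claim that the ancilla dimension $3d^2$ in Theorem \ref{TH-three} is
optimal. It would be interesting to know whether three states and an ancilla of
dimension linear in $d$ are enough.

\onecolumngrid
\appendix

\section{Proof of Proposition \ref{PRO-key}}
\label{APP-key}

We view $\ket{a}$ as a map from $\mathbb{C}^n$ to
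$\mathbb{C}^n\otimes\mathbb{C}^3$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt
norm. Let $\xi=|Y|^{1/2}$ and $\xi_b=\bra{b}\xi$. Since $Y=\xi U\xi$, we have
$Y_{ab}=\xi_aU\xi_b^\dagger$. Introduce the commutators
\begin{equation}
 R_{ab}=[U,e_{ab}\,\xi]=U\ket{a}\xi_b-\ket{a}\xi_bU .
\end{equation}
From $U^2=\openone$ and $UY=YU=|Y|$ we obtain $UR_{ab}U=-R_{ab}$ and
\begin{equation}\label{dissip}
 \Tr\big(U\,[\id_n\otimes\mathcal{D}_{ab}](Y)\big)
 =\Tr(U_{aa}Y_{bb})-\Tr(\xi_b\xi_b^\dagger)=-\tfrac12\|R_{ab}\|_2^2 .
\end{equation}
Let $\alpha$ be the largest of the norms $\|R_{ab}\|_2$ that belong to a positive
rate in (\ref{L}), and $\beta$ the largest of those that belong to a negative rate:
\[
 \alpha=\max_{ab\in\{00,11,22,10,21,02\}}\|R_{ab}\|_2,\qquad
 \beta=\max_{ab\in\{20,01,12\}}\|R_{ab}\|_2 .
\]
By (\ref{dissip}),
\begin{equation}
 \Tr\big(U\,[\id_n\otimes\mathcal{L}](Y)\big)\le-\tfrac12\big(\alpha^2-3\epsilon\beta^2\big).
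\end{equation}
Since $3\epsilon=1/100$, it suffices to prove $\beta\le10\alpha$. The problem is
invariant under cyclic shifts of the levels, so we may assume
$\beta=\|R_{20}\|_2$.

For $c=0,1$ put $B_c=U\ket{2}-\ket{2}U_{cc}$. Using
$\bra{c}R_{cb}=U_{cc}\xi_b-\xi_bU$, we find
\begin{equation}\label{ST}
 S_b:=B_0\,\xi_b=R_{2b}-e_{20}R_{0b},\qquad
 T_b:=B_1\,\xi_b=R_{2b}-e_{21}R_{1b}.
\end{equation}
Reading off the cases $b=0,1,2$ gives
\begin{equation}\label{bounds}
 \|S_0-R_{20}\|_2,\ \|T_0-R_{20}\|_2\le\alpha,\qquad
 \|T_1\|_2,\ \|S_2\|_2\le2\alpha,\qquad
 \|S_1\|_2,\ \|T_2\|_2\le\alpha+\beta .
\end{equation}
Consider the sesquilinear form $\varphi(S,T)=-\Tr(S^\dagger UTU)$. It satisfies
$|\varphi(S,T)|\le\|S\|_2\|T\|_2$ and $\varphi(R_{20},R_{20})=\beta^2$. With the
$n\times n$ matrix $F=B_0^\dagger UB_1$ one has
\[
 \varphi(S_a,T_b)=-\Tr(\xi_a^\dagger F\xi_bU)=-\Tr(FY_{ba}).
\]
Therefore the constraint $Y_{12}=\mu(Y_{00}+Y_{11}+Y_{22})$ yields the identity
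\begin{equation}\label{identity}
 \varphi(S_0,T_0)=\frac1\mu\,\varphi(S_2,T_1)-\varphi(S_1,T_1)-\varphi(S_2,T_2).
\end{equation}
By (\ref{bounds}), the modulus of the left side is at least
$\beta^2-2\alpha\beta-\alpha^2$. Since $\mu\ge\frac18$, the modulus of the right
side is at most $32\alpha^2+4\alpha(\alpha+\beta)$. Hence
$\beta^2-6\alpha\beta\le37\alpha^2$, that is,
\[
 (\beta-3\alpha)^2\le46\,\alpha^2\le(7\alpha)^2 .
\]
This gives $\beta\le10\alpha$. \hfill$\Box$

\section{Calculations for Example \ref{EX2}}
\label{APP-ex2}

\emph{No backflow for pairs.} For Hermitian $X$ let
$Y=[\id_n\otimes(e^{\tau\mathcal{G}}\circ\Pi)](X)$, an operator on
$\mathbb{C}^n\otimes\mathbb{C}^2$. Its partial trace $Y_A$ over the qubit does not
depend on $\tau$. By (\ref{ex2}),
\[
 \|[\id_n\otimes\Lambda_{2+\tau}](X)\|_1=\|Y_A\|_1+q(\tau)\,\Delta(\tau),\qquad
 \Delta=\|Y\|_1-\|Y_A\|_1\ge0 .
\]
As $\dot q=5q$, we have to show that $\dot\Delta\le-5\Delta$ almost everywhere. Let
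$U={\rm sgn}\,Y$, $\xi=|Y|^{1/2}$ and $R_k=(U-\sigma_kU\sigma_k)\xi$. By
(\ref{deriv}),
\begin{equation}\label{dDelta}
 \dot\Delta=\sum_k\gamma_k\big[\Tr(\sigma_kU\sigma_kY)-\|Y\|_1\big]
 =-\frac12\sum_k\gamma_k\|R_k\|_2^2 .
\end{equation}
The average $\bar U=\frac14(U+\sum_k\sigma_kU\sigma_k)$ acts trivially on the
qubit. So does the Hermitian contraction $F=2\bar U(\openone+\bar U^2)^{-1}$, and
therefore $\Tr(FY)\le\|Y_A\|_1$. For $u=\pm1$ we have
\[
 \openone-uF=(u-\bar U)^2(\openone+\bar U^2)^{-1}\le(u-\bar U)^2 .
\]
Write $Y=\sum_vy_v\ket{v}\!\bra{v}$ in an orthonormal eigenbasis, and let
$u_v={\rm sgn}\,y_v$. Then
\[
 \Delta\le\sum_v|y_v|\bra{v}(\openone-u_vF)\ket{v}
 \le\|(U-\bar U)\xi\|_2^2=\frac1{16}\Big\|\sum_kR_k\Big\|_2^2
 \le\frac1{16}\Big(\sum_k\frac1{\gamma_k}\Big)\sum_k\gamma_k\|R_k\|_2^2 ,
\]
where the last step is the Cauchy--Schwarz inequality. Since
$\sum_k\gamma_k^{-1}=\frac32$, Eq.~(\ref{dDelta}) gives
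$\dot\Delta\le-\frac{16}{3}\Delta\le-5\Delta$.

\emph{P-divisibility.} Let $0\le\tau<\tau+\delta\le\frac18$, $q=q(\tau)$ and
$q'=q(\tau+\delta)$. The eigenvalues of $\mathcal{G}$ on
$\sigma_1,\sigma_2,\sigma_3$ are $-10,-10,-16$. Hence every linear $V$ with
$V\circ\Lambda_{2+\tau}=\Lambda_{2+\tau+\delta}$ satisfies
\begin{equation}\label{eta}
 V(\sigma_k)=\eta_k\sigma_k,\qquad \eta_1=\eta_2=e^{-5\delta},\quad\eta_3=e^{-11\delta}.
\end{equation}
Let $\mathcal{N}$ be the unital qubit map with
$\mathcal{N}(\sigma_k)=\eta_k\sigma_k$. It sends the Bloch ball into itself, so
\[
 V(\rho)=\mathcal{N}(E\rho E)+\frac{\rho_{22}}{1-q}\Big[(q'-q)\frac E2+(1-q')\,e_{22}\Big]
\]
is PTP. It satisfies (\ref{eta}) and maps $qE/2+(1-q)e_{22}$ to
$q'E/2+(1-q')e_{22}$, so it is a propagator. Together with the CP-divisibility of
(\ref{prep}), this shows that $\Lambda_t$ is P-divisible.

\emph{Failure of CP-divisibility.} Suppose that some propagator $V$ is CPTP. Then
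$\Pi\circ V$, restricted to the qubit, is a qubit channel obeying (\ref{eta}).
Averaging it over conjugation of its input and output by the same element of
$\{E,\sigma_1,\sigma_2,\sigma_3\}$ gives $\mathcal{N}$, which must then be
completely positive. But the weight of $\sigma_3\rho\,\sigma_3$ in the Pauli map
$\mathcal{N}$ is
\[
 \tfrac14(1-\eta_1-\eta_2+\eta_3)=-\tfrac14\delta+O(\delta^2),
\]
which is negative for small $\delta>0$. \hfill$\Box$

\section{Calculations for Example \ref{EX3}}
\label{APP-ex3}

Let $y=T_{2+\tau}x$ and $u_a={\rm sgn}\,y_a$. One has $y_*=\mu\sum_ay_a$ with
$\mu=\frac12e^{-3\tau}\in[\frac13,\frac12]$, and hence
\begin{equation}\label{reservoir}
 |y_0+y_1+y_2|=(\mu^{-1}-1)|y_*|\le2|y_*| .
\end{equation}
By (\ref{deriv}), for almost all $\tau$,
\[
 \frac{d}{d\tau}\|y\|_1=-2J,\qquad J=\sum_{a,b:\ u_a\ne u_b}w_{ab}|y_b| .
\]
If $u_0=u_1=u_2$, no negative rate occurs in $J$. Otherwise one sign $u_k$,
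$k\in\mathbb{Z}_3$, differs from the other two, and at least one of the three
differs from $u_*$. Then
\[
 J\ge\tfrac12|y_k|+|y_{k-1}|-\tfrac12|y_{k+1}|+|y_*|\ge0 ,
\]
because $|y_{k+1}|\le|y_k|+|y_{k-1}|+2|y_*|$ by (\ref{reservoir}). So
$\|T_tx\|_1$ is non-increasing. Since $T_t$ also preserves the sum of the entries,
it is stochastic.

Suppose that $T_{2+\tau}=ST_2$ with $S$ stochastic. The differences
$\mathbf{e}_i-\mathbf{e}_j$, $i,j\in\mathbb{Z}_3$, lie in the image of $T_2$, so
$S$ and $e^{\tau L}$ agree on them. Thus
$S\mathbf{e}_j=e^{\tau L}\mathbf{e}_j+z$, where $z$ does not depend on $j$ and
$\sum_az_a=0$. No rate leads into $*$, so $z_*=(S\mathbf{e}_0)_*\ge0$. Therefore
\[
 0\le\sum_{j\in\mathbb{Z}_3}(S\mathbf{e}_j)_{j-1}
 =\sum_{j\in\mathbb{Z}_3}(e^{\tau L}\mathbf{e}_j)_{j-1}-z_*
 \le-\tfrac32\tau+O(\tau^2),
\]
which is impossible for small $\tau>0$. \hfill$\Box$

\twocolumngrid

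\begin{thebibliography}{99}

\bibitem{NM1} \'A. Rivas, S. F. Huelga, and M. B. Plenio, Rep. Prog. Phys. {\bf 77}, 094001 (2014).

\bibitem{NM2} H.-P. Breuer, E.-M. Laine, J. Piilo, and B. Vacchini, Rev. Mod. Phys. {\bf 88}, 021002 (2016).

\bibitem{RHP} \'A. Rivas, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. {\bf 105}, 050403 (2010).

\bibitem{BLP} H.-P. Breuer, E.-M. Laine, and J. Piilo, Phys. Rev. Lett. {\bf 103}, 210401 (2009).

\bibitem{Helstrom} C. W. Helstrom, {\em Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).

\bibitem{CKR} D. Chru\'sci\'nski, A. Kossakowski, and \'A. Rivas, Phys. Rev. A {\bf 83}, 052128 (2011).

\bibitem{BJA} B. Bylicka, M. Johansson, and A. Ac\'in, Phys. Rev. Lett. {\bf 118}, 120501 (2017).

\bibitem{CRS} D. Chru\'sci\'nski, \'A. Rivas, and E. St{\o}rmer, Phys. Rev. Lett. {\bf 121}, 080407 (2018).

\bibitem{CC} S. Chakraborty and D. Chru\'sci\'nski, {\em Information flow versus divisibility for qubit evolution}, arXiv:1901.03476.

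\bibitem{Rivas} \'A. Rivas, {\em Unidirectional information flow and positive divisibility are nonequivalent notions of quantum Markovianity for noninvertible dynamics}, arXiv:2209.03584.

\bibitem{SC} F. Settimo and D. Chru\'sci\'nski, {\em Divisibility of non-invertible quantum dynamics in the Heisenberg picture}, arXiv:2610.07986.

\bibitem{BD} F. Buscemi and N. Datta, Phys. Rev. A {\bf 93}, 012101 (2016).

\bibitem{AU} P. Alberti and A. Uhlmann, Rep. Math. Phys. {\bf 18}, 163 (1980).

\bibitem{HJRW} T. Heinosaari, M. A. Jivulescu, D. Reeb, and M. M. Wolf, J. Math. Phys. {\bf 53}, 102208 (2012).

\bibitem{Matsumoto} K. Matsumoto, {\em An example of a quantum statistical model which cannot be mapped to a less informative one by any trace preserving positive map}, arXiv:1409.5658.

\bibitem{Shmaya} E. Shmaya, J. Phys. A {\bf 38}, 9717 (2005).

\bibitem{Chefles} A. Chefles, {\em The quantum Blackwell theorem and minimum error state discrimination}, arXiv:0907.0866.

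\bibitem{Buscemi} F. Buscemi, Commun. Math. Phys. {\bf 310}, 625 (2012).

\bibitem{Jencova} A. Jen\v{c}ov\'a, {\em Comparison of quantum channels and statistical experiments}, arXiv:1512.07016.

\bibitem{Blackwell} D. Blackwell, Ann. Math. Statist. {\bf 24}, 265 (1953).

\bibitem{Choi} M.-D. Choi, Linear Algebra Appl. {\bf 10}, 285 (1975).

\bibitem{Frenkel} P. E. Frenkel, Quantum {\bf 7}, 1102 (2023).

\bibitem{HT} C. Hirche and M. Tomamichel, Commun. Math. Phys. {\bf 405}, 208 (2024).

\bibitem{BCF} F. Benatti, D. Chru\'sci\'nski, and S. Filippov, Phys. Rev. A {\bf 95}, 012112 (2017).

\bibitem{KRS} J. Ko{\l}ody\'nski, S. Rana, and A. Streltsov, Phys. Rev. A {\bf 101}, 020303(R) (2020).

\end{thebibliography}

\end{document}
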